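# A short proof of the functional Itô formula for càdlàg rough paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuchiero, Guo and Primavera proved a functional Itô formula for weakly geometric càdlàg $p$-rough paths, $p<3$, by approximating the functional by linear functions of the signature. We give an elementary proof that approximates only the path. Along a path moving parallel to the coordinate axes, the formula follows from the definition of the vertical derivative. One variation estimate then carries it to all rough paths, jumps included. The argument works for every $p\ge 1$ and needs one derivative fewer. The functional Taylor expansions follow.

## 1. Introduction

**Previous results.** The functional Itô formula is due to Dupire [D] and Cont and Fournié [CFo]. For functions of the current value of a càdlàg rough path, an Itô formula was proved by Friz and Zhang [FZ] for $p<3$. Li and Gao [LG] treat jumps for arbitrary $p$, using reduced rough paths. Bielert [B] gave a sewing proof of a functional formula for continuous Hölder paths. It concerns functionals that are Lipschitz in the uniform norm and have symmetric higher derivatives, so it excludes, for example, the Lévy area. See also Ananova and Cont [AC] on functional calculus for controlled paths.

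Cuchiero, Guo and Primavera [CGP, Theorems 5.1 and 5.4] proved the formula for functionals of the rough path itself, with jumps and non-commuting derivatives, for $p<3$. I know of no other proof of their theorems. Theirs rests on a universal approximation theorem, whose seven-step proof uses Nachbin's theorem, a vector-valued Stone–Weierstrass theorem and calculus on Carnot groups. It then uses the Itô formula for signatures, two limit passages based on the stability of Young and rough integrals, and convergence theorems for càdlàg integrals.

**What is new.** The proof in Section 3 uses none of these tools. It needs only one-variable calculus and the basic properties of the Carnot–Carathéodory norm, and it also proves that the integral exists. Section 4 checks that Theorem 1 contains both theorems of [CGP] in full. Theorem 1 is stronger in three ways.

- It holds for all $p\ge1$, by a single argument.
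- It needs $\lfloor p\rfloor$ derivatives instead of $\lfloor p\rfloor+1$, and the functional need not be a function of the signature.
- The path needs no time component, and its jumps need not be Marcus-like.

Section 5 derives the Taylor expansions of [CGP]. Section 6 shows that the approximation theorem of [CGP] needs an additional hypothesis, which is a further reason to avoid it.

**Sources of the ideas.** The ingredients are classical. Differentiating a causal functional by prolonging its input goes back to Fliess [Fl]. Step 1 below is Young's point-removal argument [Y], with the remainder identity of controlled rough paths [G]. Step 3 is the geodesic approximation of [FV, Chapter 8], with geodesics replaced by the commutator paths of the Chow–Rashevskii theorem. Step 4 separates large and small jumps as in [Fö, FZ]. For the Marcus transform see [FS, CFr]. The new point is that axis-parallel approximation of the path makes any approximation of the functional unnecessary.

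## 2. Setting and statement

Fix $d\ge1$ and $p\ge1$, and put $N=\lfloor p\rfloor$. Constants $C$ depend only on $d$, $p$ and the exponent $q$ introduced below.

**The group.** Let $G$ be the free step-$N$ nilpotent group over $\mathbb R^d$, viewed inside the tensor algebra truncated above degree $N$. For a word $w=i_1\dots i_k$, of length $|w|=k$, let $x^w$ be the coefficient of $e_{i_1}\otimes\dots\otimes e_{i_k}$ in $x$. We use the following properties of the Carnot–Carathéodory norm [FV, Chapter 7].

- $\|x^{-1}y\|$ is a metric inducing the usual topology.
- $\|\exp\xi\|=|\xi|$ for $\xi\in\mathbb R^d$.
- For $\lambda>0$, the automorphism $x^w\mapsto\lambda^{|w|}x^w$ (dilation) multiplies the norm by $\lambda$.
- $\|x\|$ is comparable to $\max_{w\ne\emptyset}|x^w|^{1/|w|}$ and to $\max_{w\ne\emptyset}|(\log x)^w|^{1/|w|}$.

**Variation.** For $r>0$, a set $I\subset[0,1]$ and a function $(A_{s,t})_{s\le t}$, put
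$$V_r(A;I)=\sup\sum_j|A_{t_j,t_{j+1}}|^r ,$$
the supremum being over finite increasing sequences in $I$. We omit $I$ when $I=[0,1]$. For a real path we use its increments. For a $G$-valued path we use $\|X_{s,t}\|$, where $X_{s,t}=X_s^{-1}X_t$. The quantity $V_r(A;[s,t])$ is superadditive in the interval and lower semicontinuous under pointwise convergence of $A$. Also, $V_r^{1/r}$ decreases in $r$.

Suppose that $I$ is closed and contains $0$ and $1$, and that $V_p(Z;[a,b])\le L\|Z_{a,b}\|^p$ for each gap $(a,b)$ of $I$. Then
$$V_p(Z)\le 3^{p-1}(1+L)\,V_p(Z;I).\tag{1}$$
To see this, cut each interval of a partition at its first and last point in $I$, if it has any. This gives at most three pieces, each of which has both endpoints in $I$ or lies in the closure of a gap.

**Paths.** Let $\mathcal D$ be the set of càdlàg $X:[0,1]\to G$ with $X_0=1$ and $V_p(X)<\infty$. These are the weakly geometric càdlàg $p$-rough paths. Their jumps are $\Delta X_t=X_{t-}^{-1}X_t$. Let $\mathcal C\subset\mathcal D$ be the continuous ones. In $\mathcal C$,
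$$Z^{(n)}\to Z\quad\text{means uniform convergence with }\ \sup_nV_p(Z^{(n)})<\infty .$$
Stopping preserves this convergence, and $Z_{\cdot\wedge t_n}\to Z_{\cdot\wedge t}$ whenever $t_n\to t$.

The *Marcus transform* $\tilde X$ of $X\in\mathcal D$ is obtained as follows. Insert an extra time interval at each jump, with summable lengths, traverse $\lambda\mapsto X_{t-}\exp(\lambda\log\Delta X_t)$, $0\le\lambda\le1$, during it, and rescale time to $[0,1]$. Thus $\tilde X$ is continuous and $X_t=\tilde X_{\mu_t}$ for an increasing càdlàg function $\mu$. Since $p\ge N$, we have $\|\exp(\lambda\log x)\|^p\le C\lambda\|x\|^p$ for $0\le\lambda\le1$. So (1), with $I$ the closure of the range of $\mu$, gives $\tilde X\in\mathcal C$. For continuous $X$ we take $\tilde X=X$ and $\mu_t=t$.

**Functionals.** A *functional* is a map $f:\mathcal C\to\mathbb R$ such that $f(Z\circ\phi)=f(Z)$ for every continuous nondecreasing surjection $\phi$ of $[0,1]$. For $\xi\in\mathbb R^d$, let $Z*\xi$ be the path $Z$ followed by the segment $\lambda\mapsto Z_1\exp(\lambda\xi)$, $0\le\lambda\le1$, with time rescaled to $[0,1]$. The *vertical derivatives* are
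$$\partial_if(Z)=\frac{d}{dh}\Big|_{h=0}f(Z*he_i),\qquad \partial_{i_1\dots i_k}=\partial_{i_1}\cdots\partial_{i_k}.$$
If $\partial_if$ exists everywhere, it is again a functional, because $(Z\circ\phi)*\xi$ is a reparametrisation of $Z*\xi$.

For $X\in\mathcal D$ define
$$Y^w_t(X)=\partial_wf(\tilde X_{\cdot\wedge\mu_t}),\qquad Y=Y^\emptyset,$$
and, for $|w|\le N$, the remainders
$$R^w_{s,t}(X)=Y^w_t-\sum_{v:\ |vw|\le N}Y^{vw}_sX^v_{s,t}.$$
The sum includes the empty word. In particular, $R^w_{s,t}=Y^w_t-Y^w_s$ when $|w|=N$.

**Theorem 1.** *Let $p\le q<N+1$ and $q_w=q/(N+1-|w|)$. Let $f$ be a functional whose vertical derivatives exist up to order $N$. Suppose that, whenever $Z^{(n)}\to Z$ in $\mathcal C$,*

- **(H1)** *$\partial_wf(Z^{(n)})\to\partial_wf(Z)$ for $|w|\le N$;*
- **(H2)** *$\sup_nV_{q_w}\big(R^w(Z^{(n)})\big)<\infty$ for $1\le|w|\le N$.*

*Let $X\in\mathcal D$. Then $Y^w$ is càdlàg and $V_{q_w}(R^w)<\infty$ for all $|w|\le N$. For every $t\in[0,1]$,*
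$$
\begin{aligned}
Y_t-Y_0={}&\lim_{|\pi|\to0}\sum_{[a,b]\in\pi}\ \sum_{1\le|w|\le N}Y^w_aX^w_{a,b}\\
&+\sum_{0<s\le t}\Big(Y_s-Y_{s-}-\sum_{1\le|w|\le N}Y^w_{s-}(\Delta X_s)^w\Big).
\end{aligned}\tag{2}
$$
*The limit exists over all partitions $\pi$ of $[0,t]$ with vanishing mesh, and the series converges absolutely.*

By definition, the limit in (2) is the Young integral if $N=1$ and the rough integral if $N\ge2$.

## 3. Proof of Theorem 1

Write $E=R^\emptyset$ and $\theta=q_\emptyset=q/(N+1)<1$. Steps 1–3 show that $V_\theta(E(Z))<\infty$ for all $Z\in\mathcal C$. Step 4 deduces (2).

For $Z\in\mathcal C$, (H1) applied to stopped paths shows that the $Y^w(Z)$ are continuous. Hence $E(Z)$ is continuous, and it vanishes on the diagonal.

### Step 1. An a priori estimate

Call $Z\in\mathcal C$ *good* if every interval $[s,t]$ has partitions $\pi$ for which $\sum_{[a,b]\in\pi}E_{a,b}$ is arbitrarily close to $0$. We claim that every good path satisfies
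$$V_\theta(E)\le C\,\omega(0,1),\quad\text{where}\quad\omega(s,t)=V_q(Z;[s,t])+\sum_{1\le|w|\le N}V_{q_w}(R^w;[s,t]).\tag{3}$$
The function $\omega$ is superadditive, and it is finite by (H2) applied to a constant sequence.

Let $s\le u\le t$. Since $Z_{s,t}=Z_{s,u}Z_{u,t}$,
$$\sum_{|w|\le N}R^w_{s,u}Z^w_{u,t}=\sum_{|w|\le N}Y^w_uZ^w_{u,t}-\sum_{|w|\le N}Y^w_sZ^w_{s,t}=E_{s,t}-E_{u,t}.$$
On the left, the empty word contributes $E_{s,u}$. For the other words, $|R^w_{s,u}|\le\omega(s,t)^{(N+1-|w|)/q}$ and $|Z^w_{u,t}|\le C\omega(s,t)^{|w|/q}$. Therefore
$$|E_{s,t}-E_{s,u}-E_{u,t}|\le C\,\omega(s,t)^{1/\theta}.$$

By superadditivity, a partition $\pi$ of $[s,t]$ with $k\ge1$ interior points has an interior point $t_j$ with $\omega(t_{j-1},t_{j+1})\le\frac2k\omega(s,t)$. Removing such points one at a time gives
$$\Big|E_{s,t}-\sum_{[a,b]\in\pi}E_{a,b}\Big|\le C\sum_{k\ge1}(2/k)^{1/\theta}\,\omega(s,t)^{1/\theta}.$$
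The series converges because $\theta<1$. For a good path it follows that $|E_{s,t}|^\theta\le C\omega(s,t)$. Superadditivity now gives (3).

### Step 2. Staircases are good

A *staircase* is a path $Z\in\mathcal C$ made of finitely many pieces, on each of which $Z_{s,t}=\exp(c(t-s)e_i)$ for some $c\in\mathbb R$ and some $i$.

Let $t$ and $t+h$ lie in one piece, with $h\ge0$. Invariance under reparametrisation gives
$$Y_{t+h}=f(Z_{\cdot\wedge t}*che_i).$$
By the definition of $\partial_i$, the function $Y$ has right derivative $cY^i_t$. A continuous function with a continuous right derivative is $C^1$. Thus, uniformly on the piece,
$$Y_b-Y_a=c(b-a)Y^i_a+o(b-a)=\sum_jY^j_aZ^j_{a,b}+o(b-a).$$
Moreover, $Z^w_{a,b}=O((b-a)^2)$ for $|w|\ge2$. Hence $E_{a,b}=o(b-a)$ uniformly on each piece. Taking fine partitions that contain the corners shows that $Z$ is good.

### Step 3. Staircases are dense

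*Every $x\in G$ is a finite product $\prod_j\exp(c_je_{i_j})$ with $\sum_j|c_j|\le C\|x\|$.*

For $N=1$, walk along each axis in turn. For $N=2$, follow this by one square in each coordinate plane to correct the area.

In general, assume $\|x\|=1$ by dilation. Suppose that $x=1+\xi+(\text{degree}>k)$, with $\xi$ homogeneous of degree $k$; initially $k=1$. Then $\xi$ is the degree-$k$ part of $\log x$, so we can expand it in a fixed basis of brackets $[e_{i_1},[\dots,e_{i_k}]]$. The corresponding iterated group commutator of $\exp(ce_{i_1}),\exp(e_{i_2}),\dots,\exp(e_{i_k})$ equals
$$1+c\,[e_{i_1},[\dots,e_{i_k}]]+(\text{degree}>k).$$
So some product $y$ of these commutators, one for each basis element, satisfies $y^{-1}x=1+(\text{degree}>k)$. Repeat with $y^{-1}x$. After $N$ rounds we reach $1$. The number of factors is fixed and the $c_j$ are polynomials in $x$, so they are bounded on $\{\|x\|=1\}$. This proves the claim.

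Now let $Z\in\mathcal C$. Let $Z^{(n)}$ join each $Z_{k/n}$ to $Z_{(k+1)/n}$, during $[k/n,(k+1)/n]$, by axis-parallel segments of total length at most $C\|Z_{k/n,(k+1)/n}\|$. These staircases converge uniformly to $Z$, by uniform continuity. By (1), $V_p(Z^{(n)})\le CV_p(Z)$. Hence $Z^{(n)}\to Z$.

By Steps 1 and 2 and (H2), the numbers $V_\theta(E(Z^{(n)}))$ are bounded. By (H1), $E(Z^{(n)})\to E(Z)$ pointwise. Lower semicontinuity gives
$$V_\theta(E(Z))<\infty\qquad\text{for every }Z\in\mathcal C .$$

### Step 4. The formula

Let $X\in\mathcal D$ and $Z=\tilde X$. Then
$$Y^w_t(X)=Y^w_{\mu_t}(Z),\qquad R^w_{s,t}(X)=R^w_{\mu_s,\mu_t}(Z).$$
So $Y^w(X)$ is càdlàg and $V_{q_w}(R^w(X))\le V_{q_w}(R^w(Z))<\infty$. Put $E=E(Z)$. After telescoping $Y_t-Y_0$, formula (2) says exactly that
$$\sum_{[a,b]\in\pi}E_{\mu_a,\mu_b}\ \longrightarrow\ \sum_{0<s\le t}E_{\mu_{s-},\mu_s}\qquad(|\pi|\to0).\tag{4}$$

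Given $\varepsilon>0$, choose $\delta>0$ such that $|E_{\alpha,\beta}|\le\varepsilon$ whenever $\beta-\alpha\le2\delta$. Every family of non-overlapping intervals $[\alpha,\beta]$ of length at most $2\delta$ then satisfies
$$\sum|E_{\alpha,\beta}|\le\varepsilon^{1-\theta}V_\theta(E).\tag{5}$$
Let $B$ be the finite set of $s\in(0,t]$ with $\mu_s-\mu_{s-}>\delta$. The terms on the right of (4) with $s\notin B$ obey (5). In particular, the series converges absolutely.

If the mesh is small, each $(a,b]$ contains at most one point of $B$, and those containing none have $\mu_b-\mu_a\le2\delta$. Indeed, otherwise a sequence of intervals $(a,b]$ avoiding $B$, with $\mu_b-\mu_a>2\delta$, would shrink to a point $s$. Since $\mu$ is càdlàg, this forces $a<s\le b$ eventually and $s\in B$, a contradiction.

So the terms on the left of (4) whose intervals avoid $B$ also obey (5). For each $s\in B$, the term with $a<s\le b$ tends to $E_{\mu_{s-},\mu_s}$, by continuity of $E$. Hence the absolute difference of the two sides of (4) has limit superior at most $2\varepsilon^{1-\theta}V_\theta(E)$. Let $\varepsilon\to0$. ∎

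## 4. The theorems of Cuchiero, Guo and Primavera

In this section $p<3$, so $N\in\{1,2\}$. Our $d$ is their $d+1$.

**Their functionals.** The class $C^K$ of [CGP, Definition 4.12] consists of non-anticipative maps $F:[0,1]\times\mathcal D\to\mathbb R$. Of its defining properties we need only these:

- $F(t,X)=F(\mu_t,\tilde X)$.
- There is a function $g$ with $F(t,Z)=g(S(Z_{\cdot\wedge t}))$ for $Z\in\mathcal C$, where $S$ is the signature over $[0,1]$.
- The vertical derivatives $U^{i_1}\cdots U^{i_k}F$ exist for $k\le K$.

The signature is invariant under reparametrisation. So $f=g\circ S$ is a functional in our sense, and $F(t,X)=f(\tilde X_{\cdot\wedge\mu_t})$.

The derivative $U^iF(t,X)$ is defined by adding a jump $\exp(he_i)$ to $\tilde X$ at time $\mu_t$, evaluating $F$ at that time, and differentiating at $h=0$. (At time $0$ this is read as a jump from $1$.) The Marcus transform turns the added jump into an appended segment, so
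$$U^iF(t,X)=\partial_if(\tilde X_{\cdot\wedge\mu_t}).$$
Iterating gives $U^{i_1}\cdots U^{i_k}F(t,X)=Y^{i_1\dots i_k}_t(X)$. These are the components of $\nabla^kF$. The component $Y^w$ is paired with $X^w$, as for the linear functionals in [CGP, Section 3.4]. If $N=2$, their remainder $R^{\nabla F,\nabla^2F}$ has components $R^i$.

**Their continuity.** Let $d_\rho(Z',Z)^\rho$ be $V_\rho$ of the function $(s,t)\mapsto\|Z_{s,t}^{-1}Z'_{s,t}\|$. *Var-continuity* [CGP, Definitions 3.21 and 3.22] concerns all sequences in $\mathcal C$, time-extended or not, with $d_\rho(Z^{(n)},Z)\to0$ for some $\rho\in[p,N+1)$. It requires, for all $q>\rho$, that
$$
\begin{aligned}
V_q\big(Y^w(Z^{(n)})-Y^w(Z)\big)&\to0\quad(|w|=k)&&\text{in the case of }\nabla^kF,\\
V_{q/2}\big(R^i(Z^{(n)})-R^i(Z)\big)&\to0&&\text{in the case of }R^{\nabla F,\nabla^2F}.
\end{aligned}\tag{6}
$$

**Corollary 2.** *Let $F\in C^{N+1}$. Suppose that $F,\dots,\nabla^NF$ are var-continuous and, if $N=2$, that $R^{\nabla F,\nabla^2F}$ is too. Then (2) holds for every $X\in\mathcal D$, with $Y_t=F(t,X)$ and an absolutely convergent series.*

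*Moreover, for every $p'>p$, the path $\nabla^NF(\cdot,X)$ is càdlàg of finite $p'$-variation. If $N=2$, then $\nabla F(\cdot,X)$ is càdlàg of finite $p$-variation and $R^{\nabla F,\nabla^2F}$ has finite $r$-variation, where $1/r=1/p+1/p'$.*

For $2/p+1/p'>1$, these regularity statements say that $(\nabla F,\nabla^2F)$ belongs to the space $\mathcal V^{p',r}_X$ of controlled paths. Theorems 5.1 and 5.4 of [CGP] are the cases $N=1$ and $N=2$, restricted to tracking-jumps-extended paths, which for $N=2$ are also assumed Marcus-like.

*Proof.* We verify (H1) and (H2) for every $q\in(p,N+1)$. Let $Z^{(n)}\to Z$ and $p<\rho<q$. The increments converge uniformly, because the group operations are uniformly continuous on compact sets. Hence
$$d_\rho(Z^{(n)},Z)^\rho\le C\,\sup_{s\le t}\|Z_{s,t}^{-1}Z^{(n)}_{s,t}\|^{\rho-p}\,\big(V_p(Z^{(n)})+V_p(Z)\big)\to0,$$
and (6) applies. Since $Y^w_0$ does not depend on the path and $Y^w_1=\partial_wf$, we obtain (H1). We also obtain
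$$V_{q_w}\big(R^w(Z^{(n)})-R^w(Z)\big)\to0\qquad(1\le|w|\le N).\tag{7}$$

Here $q_w\ge1$, so $V_{q_w}^{1/q_w}$ obeys the triangle inequality. Applying (7) to stopped paths shows that the set
$$\{t\in[0,1]:\ V_{q_w}(R^w(Z_{\cdot\wedge t}))<\infty\}$$
and its complement are both closed. The set contains $0$, so it contains $1$. Thus $V_{q_w}(R^w)$ is finite on all of $\mathcal C$, and (7) gives (H2).

Now apply Theorem 1 with $q$ so close to $p$ that $q\le p'$ and $q\le2r$. This is possible because $r>p/2$. It gives every assertion except the $p$-variation of $\nabla F$ when $N=2$. That follows from
$$Y^i_t-Y^i_s=\sum_jY^{ji}_sX^j_{s,t}+R^i_{s,t},$$
since the $Y^{ji}$ are bounded and $r<p$. ∎

## 5. Taylor expansions

Let $p\ge1$ again be arbitrary, and let $S^w(Z)$ be the coefficients of the signature of $Z\in\mathcal C$. In this section we use two standard facts [FV, Section 9.1]. The first is Chen's relation $S(Z*\xi)=S(Z)\exp\xi$, which gives $\partial_iS^{wj}=\delta_{ij}S^w$. The second is that each $S^w$ is continuous for $d_\rho$, $p\le\rho<N+1$, and hence for our convergence.

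**Corollary 3.** *Let $m\ge1$. Suppose that the derivatives of $f$ exist and satisfy (H1) up to order $m+N-1$, and that $\partial_wf$ satisfies (H2) whenever $|w|=m-1$. Let $X\in\mathcal D$ and $Z=\tilde X$. Then*
$$Y_t(X)=\sum_{|w|<m}Y^w_0\,S^w(Z_{\cdot\wedge\mu_t})+\sum_{i_1,\dots,i_m}\int_{0<t_1<\dots<t_m<\mu_t}Y^{i_1\dots i_m}_{t_1}(Z)\,dZ^{i_1}_{t_1}\cdots dZ^{i_m}_{t_m}.$$

The last term is the iterated Young or rough integral $I^\emptyset_{\mu_t}$. It is defined by $I^w=Y^w(Z)$ for $m\le|w|\le m+N-1$ and, for $|w|<m$, by
$$I^w_t=\lim_{|\pi|\to0}\sum_{[a,b]\in\pi}\ \sum_{1\le|v|\le N}I^{vw}_aZ^v_{a,b},$$
where $\pi$ runs over partitions of $[0,t]$.

*Proof.* Subtract $\sum_{|w|<m}Y^w_0S^w$ from $f$. This leaves the derivatives of order at least $m$ unchanged and preserves the hypotheses. So we may assume that $Y^w_0=0$ for $|w|<m$.

Under the hypotheses of Theorem 1, (5) shows that every path in $\mathcal C$ is good. By (3), (H2) then holds for the empty word too.

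Next, suppose that all first derivatives $\partial_i\varphi$ of a functional $\varphi$ satisfy (H1) and (H2). Indicating the functional in brackets, we have for $|w|<N$
$$R^{wi}_{s,t}[\varphi]=R^w_{s,t}[\partial_i\varphi]+\sum_{v:\ |vw|=N}Y^{vw}_s[\partial_i\varphi]\,Z^v_{s,t}.$$
Along a convergent sequence of paths, the first term has bounded $V_{q_w}$, hence bounded $V_{q_{wi}}$. In the second term, the coefficients are uniformly bounded by (H2) for words of length $N$, and $|Z^v_{s,t}|^{q_{wi}}\le C\|Z_{s,t}\|^q$. So $\varphi$ satisfies (H2).

By downward induction on $|w|$, Theorem 1 applies to every $\partial_wf$ with $|w|<m$, and formula (2) along $Z$ gives $Y^w(Z)=I^w$. Take $w=\emptyset$ and evaluate at $\mu_t$. ∎

By definition, $S(Z_{\cdot\wedge\mu_t})$ is the signature of $X$ at time $t$. The proof of Corollary 2 converts var-continuity into (H1) and (H2). Hence the case $N=1$, $m=K-1$ gives [CGP, Theorem 6.1]. The case $N=2$, $m=K-2$ gives [CGP, Theorem 6.3], with the remainder defined by the recursion in their Remark 6.4(i).

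## 6. Two examples

Both examples have $d=2$ and $N=1$, and we identify $G$ with $\mathbb R^2$.

**Theorem 1 covers more functionals.** For $p<2$, let
$$f(Z)=\int_0^1\max_{u\le t}Z^1_u\;dZ^2_t .$$
Then $\partial_1f=0$ and $\partial_2f=\max Z^1$. Condition (H1) follows from the continuity of the Young integral. Condition (H2) holds because the running maximum is monotone. However, $\partial_1\partial_2f$ does not exist at the constant path, so this functional is not in the class $C^2$ of [CGP].

**Continuity in the path cannot be dropped.** Let $p=1$, let $P=\{(u,u^2):u\in\mathbb R\}$, and put
$$f(Z)=\int_0^1\mathbf 1_P(Z_t)\,dZ^1_t .$$
A line meets $P$ in at most two points, so $f(Z*\xi)=f(Z)$ for all $\xi$. Thus all vertical derivatives vanish and (H2) holds. Yet $Y_t=t$ along $Z_t=(t,t^2)$, so (2) fails.

This example also bears on [CGP, Theorem 4.14]. That theorem states that, along a time-extended path, any $F\in C^K$ and its derivatives up to order $K$ are uniform limits of linear functions of the signature and their derivatives.

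By the shuffle identity, $S(Z)$ determines all moments of the image of $dZ^1$ under $Z$. This is a compactly supported signed measure, so $S(Z)$ determines the measure, and hence its mass $f(Z)$ on $P$. So $f=g\circ S$ for some $g$. Furthermore, $g(S(Z_{\cdot\wedge t})\exp\xi)=Y_t(Z)$ is independent of $\xi\in\mathbb R^2$ and continuous in $t$. Therefore $F(t,X)=Y_t(X)$ satisfies Assumptions 4.7 and 4.10 of [CGP] with $K=1$, and belongs to their class $C^1$.

The theorem would give linear functions $f_n$ of the signature with $Y_t[f_n]\to t$ and $Y^i_t[f_n]\to0$, uniformly along $Z_t=(t,t^2)$. This is impossible, since
$$Y_1[f_n]-Y_0[f_n]=\sum_i\int_0^1Y^i_t[f_n]\,dZ^i_t .$$
So the approximation theorem needs an additional hypothesis, at least for $p=K=1$. By Corollaries 2 and 3, the Itô formulas and Taylor expansions of [CGP] hold independently of it.
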